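\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{wrong}{Incorrect criterion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\KMW}{\mathbf K^{\mathrm{MW}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\merid}{\mathsf{mer}}
\newcommand{\e}{\mathsf e}
\newcommand{\North}{\mathsf N}
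\newcommand{\South}{\mathsf S}

\title[Loop Spaces of Motivic Spheres]{Loop Spaces of Motivic Spheres \\ are Homotopy Nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Much of unstable motivic homotopy theory requires the spaces involved to be nilpotent. For the spheres $\Sigma\Gm^{\wedge n}$, which are not simply connected, Asok has shown that the fundamental sheaf is nilpotent. He has asked whether the spheres themselves are nilpotent, and whether their loop spaces are homotopy nilpotent.

We answer both questions positively. Over any quasi-compact quasi-separated base, the loop space of every sphere $S^i\wedge\Gm^{\wedge j}$ with $i\geq1$ satisfies the Engel law $[x,y,y]=1$ up to homotopy and has nilpotency class at most three. The proof rests on a criterion for homotopy nilpotence that applies to suspensions in any presentable $\infty$-category with universal colimits.

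Over fields of characteristic different from three, we also determine exactly which spheres attain the bound.
\end{abstract}

\maketitle

\section{Introduction, Motivation, and Overview}

\subsection{Motivic Homotopy Theory}

Motivic homotopy theory, due to Morel and Voevodsky~\cite{MV}, studies schemes by treating the affine line as an interval. A \emph{motivic space} over a base scheme $B$ is an $\Aff^1$-invariant Nisnevich sheaf of spaces on smooth $B$-schemes. We write $\HH(B)$ for the resulting $\infty$-category. A pointed motivic space $X$ has a loop space $\Omega X$ and homotopy sheaves $\pi_r(X)$.

The theory has two circles, the ordinary one and the multiplicative group $\Gm$, and hence a two-parameter family of spheres $S^i\wedge\Gm^{\wedge j}$. Examples are $\PP^1\simeq\Sigma\Gm$ and $\Aff^n\setminus0\simeq S^{n-1}\wedge\Gm^{\wedge n}$. Over a perfect field, the spheres with $i\geq2$ are simply connected~\cite{Morel}. Those with $i=1$ are connected, but their fundamental sheaves are non-trivial and usually non-abelian.

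\subsection{Nilpotence and Homotopy Nilpotence}\label{sec:history}

A connected motivic space is \emph{nilpotent} if its fundamental sheaf is nilpotent and acts nilpotently on all higher homotopy sheaves. Asok, Fasel, and Hopkins~\cite{AFH} introduced this notion. It is the hypothesis under which localization at primes is well-behaved and Postnikov towers have principal refinements~\cite{AFH,ABH}.

A stronger condition goes back to Berstein and Ganea~\cite{BG}. We use the conventions $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$, and $[x,y,z]=[[x,y],z]$.

\begin{definition}[homotopy nilpotence]
For a pointed object $X$ and any object $T$, let $\Gamma_X(T)$ be the group
\begin{equation}
 \Gamma_X(T):=\pi_0\Map(T,\Omega X)=\pi_1\big(\Map(T,X),*\big).
\end{equation}
We write $\nil(\Omega X)\leq c$ if all these groups are nilpotent of class at most $c$. By the Yoneda lemma, this holds if and only if the iterated commutator $(\Omega X)^{c+1}\to\Omega X$ is null-homotopic. We call $\Omega X$ \emph{homotopy nilpotent} if there is such a $c$.
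\end{definition}

For the topological spheres, the bound $\nil(\Omega S^m)\leq3$ is classical; see~\cite{GGW} for the underlying facts about Whitehead products. For the motivic spheres $\Sigma\Gm^{\wedge n}$, the first two cases are governed by geometry. The sphere $\Sigma\Gm^{\wedge2}\simeq\SL_2$ is a group, and $\PP^1$ is nilpotent as a flag variety~\cite{AFH}. Morel computed their fundamental sheaves~\cite{Morel}.

Asok~\cite{Asok} has recently described $\pi_1(\Sigma\Gm^{\wedge n})$ for all $n$, over any field. It is nilpotent of class two for even $n\geq4$ and of class three for odd $n\geq3$. Nilpotence and Whitehead products for these spheres are also studied in~\cite[\S2]{Dim1}, by means of even permutations of coordinates. That symmetry is essential for us too, and we claim no novelty for statements about fundamental sheaves over fields.

Asok asks whether the spheres $\Sigma\Gm^{\wedge n}$ are nilpotent and whether their loop spaces are homotopy nilpotent~\cite[Questions 17 and 18]{Asok}. In a footnote he suggests that the symmetries of certain varieties point to a positive answer. Our argument does not use these varieties.

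\subsection{Motivation for the Main Result}

In topology, one studies $\Omega\Sigma A$ through the free monoid or the free group on $A$. Commutators of words are then reduced to commutators of letters. For $A=\Gm^{\wedge n}$ this method is not directly available. The motivic loop space of $\Sigma A$ is obtained by localizing first and looping afterwards, and it contains much more than words. For example, the free sheaf of groups on $\Gm$ is already $\Aff^1$-invariant and has no higher homotopy, unlike $\Omega\PP^1$.

One might hope to get by with the fundamental sheaf alone.

\begin{wrong}
If $\pi_1(\Sigma A)$ is nilpotent, then $\Omega\Sigma A$ is homotopy nilpotent.
\end{wrong}
\begin{proof}[Counterexample]
In spaces, take $A=S^1\vee S^1$. The suspension $S^2\vee S^2$ is simply connected, but by Hilton's theorem it has non-zero Whitehead products of every length.
\end{proof}

The fundamental group records commutators of \emph{points} of $A$. What we should test instead is the commutator of the \emph{generic} letters, a single map $A^{c+1}\to\Omega\Sigma A$. We will show that this test is sufficient. We never express a loop as a word. Instead we use an induction principle: a map out of $\Omega\Sigma A$ that is invariant under multiplication by a letter is constant.

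Combined with a symmetry of the spheres, this gives our main result.

\begin{theorem}[homotopy nilpotence of motivic spheres]\label{thm:main}
Let $B$ be a quasi-compact quasi-separated scheme, let $i\geq1$ and $j\geq0$, and let $X=S^i\wedge\Gm^{\wedge j}$ in $\HH(B)$. For every motivic space $T$, the group $\Gamma_X(T)$ satisfies the laws
\begin{equation}\label{eq:laws}
 [x,y,z,w]=1,\qquad [x,y,z]^3=1,\qquad [x,y,y]=1.
\end{equation}
In particular, $\nil(\Omega X)\leq3$.
\end{theorem}

The bound is attained, and whether it is attained for a given sphere can depend on the arithmetic of the base. Recall that a field is \emph{formally real} if $-1$ is not a sum of squares.

\begin{theorem}[spheres of class three]\label{thm:exact}
Let $k$ be a field of characteristic different from $3$, and let $X=S^i\wedge\Gm^{\wedge j}$ in $\HH(k)$, with $i\geq1$. Then $\nil(\Omega X)=3$ if and only if one of the following holds:
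\begin{enumerate}
\item[(a)] $i+j$ is even and at least $4$;
\item[(b)] $i$ is even and at least $4$, and $k$ is formally real.
\end{enumerate}
\end{theorem}

\subsection{Further Contents}

Section~\ref{sec:core} is the core of the paper and contains no algebraic geometry. It proves the induction principle and the nilpotence criterion, and it derives the laws \eqref{eq:laws} from a condition on cyclic permutations. Section~\ref{sec:motivic} checks this condition for motivic spheres, which proves Theorem~\ref{thm:main}.

In Section~\ref{sec:applications}, we deduce that the spheres are nilpotent, and we apply the general results to representation spheres. Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}.

\subsection{Summary of our Contributions}

\begin{itemize}
\item We show that $\nil(\Omega\Sigma A)$ is determined by the iterated Whitehead products of the identity. This needs no connectivity assumption and holds in any presentable $\infty$-category with universal colimits.
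\item We prove that loop spaces of motivic spheres are homotopy nilpotent and that the spheres are nilpotent, answering Asok's two questions. The bounds are uniform in the sphere, the base, and the degree of the homotopy sheaf.
\item We determine the class of $\Omega\Sigma\Gm^{\wedge n}$ over every field. Away from characteristic three, we find all spheres whose loop space has class three.
\end{itemize}

\subsection{Setting and Notation}

Throughout, $\CC$ is a presentable $\infty$-category in which colimits are universal, i.e.\ stable under pullback. It is thus cartesian closed, and its pointed objects have a symmetric monoidal smash product. Every $\infty$-topos is an example. Although $\HH(B)$ is not an $\infty$-topos in general, it is an example by a result of Hoyois~\cite[Proposition 3.15]{Hoyois6}.

We write $[-,-]_*$ for pointed homotopy classes, and we compose paths from left to right. The suspension of a pointed object $(A,a_0)$ has poles $\North,\South$ and meridians $\merid(a)$ from $\North$ to $\South$. It is pointed at $\North$. The unit of the adjunction is
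\begin{equation}
 \e:A\to\Omega\Sigma A,\qquad \e(a)=\merid(a)\cdot\merid(a_0)^{-1},
\end{equation}
and we abbreviate $\e(a)$ to $\bar a$.

Variables denote projections, and pullbacks along projections are left implicit. For instance, let $G=\Omega X$ with $X=\Sigma A$, and let $u\in\Gamma_X(T)$. Then $[u,\bar a\,g]$, with $a$ ranging over $A$ and $g$ over $G$, is an element of $\Gamma_X(T\times A\times G)$. An equation between such expressions is an equation in that group.

\section{The Main Criterion: Commutators in Loop Spaces of Suspensions}\label{sec:core}

\subsection{Generic Commutators}

We begin with the usual passage from commutators to Samelson products.

\begin{lemma}[Samelson products]\label{lem:samelson}
Let $X,A_1,\dots,A_n$ be pointed objects of $\CC$. The restriction homomorphism
\begin{equation}
 [A_1\wedge\dots\wedge A_n,\Omega X]_*\to\Gamma_X(A_1\times\dots\times A_n)
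\end{equation}
is injective. For pointed maps $\beta_s:A_s\to\Omega X$, its image contains the commutator $[\beta_1(a_1),\dots,\beta_n(a_n)]$.
\end{lemma}
\begin{proof}
For pointed $D$, evaluation at the base point $\Map(D,\Omega X)\to\Map(1,\Omega X)$ has a section. Hence $[D,\Omega X]_*$ is the kernel of $\Gamma_X(D)\to\Gamma_X(1)$, which settles the case $n=1$.

For $n=2$, consider the cofibre sequence $A_1\vee A_2\to A_1\times A_2\to A_1\wedge A_2$. The restriction $[A_1\times A_2,\Omega^2X]_*\to[A_1\vee A_2,\Omega^2X]_*$ is surjective, since we can multiply the two components of a map out of the wedge. Therefore
\begin{equation}
 1\to[A_1\wedge A_2,\Omega X]_*\to[A_1\times A_2,\Omega X]_*\to[A_1\vee A_2,\Omega X]_*
\end{equation}
is exact. The commutator restricts trivially to the wedge, so it comes from the smash product.

For $n>2$, put $D=A_1\wedge\dots\wedge A_{n-1}$. The claim about the image follows from the inductive hypothesis and the case $n=2$. That case also embeds $[D\wedge A_n,\Omega X]_*$ in $[D,\Omega(X^{A_n})]_*\subseteq\Gamma_X(D\times A_n)$. Injectivity then follows from the inductive hypothesis for $X^{A_n}$.
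\end{proof}

For the rest of this section, fix a pointed object $A$ and write $G=\Omega\Sigma A$ and $\Gamma=\Gamma_{\Sigma A}$.

\begin{definition}[generic commutator]
The $n$-th \emph{generic commutator} of $A$ is
\begin{equation}
 \kappa_n:=[\bar a_1,\dots,\bar a_n]\in\Gamma(A^n).
\end{equation}
We write $s_n:A^{\wedge n}\to G$ for the pointed class that restricts to $\kappa_n$.
\end{definition}

Up to sign conventions, the adjoint $\Sigma A^{\wedge n}\to\Sigma A$ of $s_n$ is the iterated Whitehead product of $n$ copies of the identity.

\subsection{Induction over Loops}

The next lemma is a weak form of the induction principle for paths in coequalizers that Kraus and von Raumer proved in homotopy type theory~\cite{KvR}. Their proof uses univalence, which is not available in $\HH(B)$. The weak form only needs a pushout square that Devalapurkar and Haine~\cite[\S2]{DH} use for the James splitting. We recall its derivation in order to identify its two maps.

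\begin{lemma}[induction over loops]\label{lem:induction}
Let $h:T\times G\to Y$ be a map in $\CC$. Assume that $h(t,\bar a\,g)$ and $h(t,g)$ are homotopic as maps $T\times A\times G\to Y$. Then $h(t,g)$ and $h(t,1)$ are homotopic as maps $T\times G\to Y$.
\end{lemma}
\begin{proof}
Pull the pushout square defining $\Sigma A$ back along $\North:1\to\Sigma A$. The fibre over a point $x$ consists of the paths from $x$ to $\North$. Over $\North$, this is $G$. We identify the fibre over $\South$ with $G$ via $g\mapsto\merid(a_0)^{-1}\cdot g$. Over $A$ we then obtain $A\times G$. Its map to the fibre over $\South$ is the projection, and its map to the fibre over $\North$ is
\[
 (a,g)\mapsto\merid(a)\cdot\merid(a_0)^{-1}\cdot g=\bar a\,g.
\]
Since colimits are universal, the pushout of these two maps is the terminal object. Multiplying by $T$, we find that $T$ is the pushout of
\begin{equation}
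 T\times G\xleftarrow{\ (t,g)\ }T\times A\times G\xrightarrow{\ (t,\bar ag)\ }T\times G.
\end{equation}
Two copies of $h$ and the given homotopy form a cocone on this span. Thus $h$ factors, up to homotopy, through the projection to $T$. Restricting to $g=1$ identifies the factorization.
\end{proof}

The homotopy in the hypothesis is subject to no coherence condition. We can therefore verify the hypothesis by calculating in ordinary groups.

We want to apply the lemma modulo terms of the upper central series. These terms need not be objects of $\CC$, so we describe them by equations. For $m\geq0$, put
\begin{equation}
 Z_m(T):=\{u\in\Gamma(T)\mid[u,y_1,\dots,y_m]=1\text{ in }\Gamma(T\times G^m)\}.
\end{equation}
In particular, $Z_0(T)=1$. An element $u$ lies in $Z_m(T)$ if and only if, for every $T'\to T$, its pullback lies in the $m$-th centre $\zeta_m$ of $\Gamma(T')$. Hence the $Z_m(T)$ are normal subgroups and are stable under pullback.

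In any group, we have
\begin{equation}\label{eq:centre}
 [uz,y_1,\dots,y_m]=[u,y_1,\dots,y_m]\qquad\text{for }z\in\zeta_m.
\end{equation}
This follows by induction on $m$, since $[uz,y_1]\equiv[u,y_1]$ modulo $\zeta_{m-1}$.

\begin{lemma}[induction modulo centres]\label{lem:modcentre}
Let $h(g)$ be an element of $\Gamma(T\times G)$. Assume that $h(1)\in Z_m(T)$ and that $h(\bar a\,g)\equiv h(g)$ modulo $Z_m(T\times A\times G)$. Then $h(g)\in Z_m(T\times G)$.
\end{lemma}
\begin{proof}
Consider $h'(g)=[h(g),y_1,\dots,y_m]$ as a map $(T\times G^m)\times G\to G$. By \eqref{eq:centre}, we have $h'(\bar a\,g)=h'(g)$. Lemma~\ref{lem:induction} gives $h'(g)=h'(1)=1$.
\end{proof}

\begin{theorem}[criterion for homotopy nilpotence]\label{thm:criterion}
For every pointed object $A$ of $\CC$ and every $c\geq0$, we have $\nil(\Omega\Sigma A)\leq c$ if and only if $\kappa_{c+1}=1$.
\end{theorem}
\begin{proof}
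Necessity is clear. For sufficiency, we first show that, for $u\in\Gamma(T)$,
\begin{equation}\label{eq:step}
 [u,\bar a]\in Z_m(T\times A)\quad\Longrightarrow\quad u\in Z_{m+1}(T).
\end{equation}
Put $h(g)=[u,g]$. Then $h(1)=1$, and
\begin{equation}
 h(\bar a\,g)=[u,g]\cdot[u,\bar a]^g\equiv h(g)\pmod{Z_m}.
\end{equation}
Lemma~\ref{lem:modcentre} yields $[u,g]\in Z_m(T\times G)$, which says that $u\in Z_{m+1}(T)$.

Now assume $\kappa_{c+1}=1$. Since $\kappa_{n+1}=[\kappa_n,\bar a_{n+1}]$, we can apply \eqref{eq:step} $c$ times and obtain $\kappa_1=\bar a\in Z_c(A)$. Hence $\bar a\,g\equiv g$ modulo $Z_c$. Lemma~\ref{lem:modcentre}, applied to $h(g)=g$, shows that $[g,y_1,\dots,y_c]=1$ in $\Gamma(G^{c+1})$.
\end{proof}

Reductions of commutators to Samelson products of generators are familiar in topology, see e.g.~\cite{KK}. The point of Theorem~\ref{thm:criterion} is that it needs no filtration or decomposition of $G$.

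\subsection{Derivation of the Engel Law}

Voevodsky's cyclic permutation condition~\cite{Voevodsky} plays a well-known role in stabilization. We need it after exactly one suspension.

\begin{definition}[cyclic objects]
A pointed object $A$ is \emph{cyclic} if the cyclic permutation of the three factors of $A^{\wedge3}$ induces a self-map of $\Sigma A^{\wedge3}$ that is pointed homotopic to the identity.
\end{definition}

The alternating group is generated by $3$-cycles of consecutive letters. If $A$ is cyclic, every even permutation of factors therefore acts trivially on $\Sigma A^{\wedge n}$ up to homotopy. A smash product of two cyclic objects is cyclic, since its cyclic permutation is the composite of those of the two objects.

The group theory we need is a variant of Levi's theorem on $2$-Engel groups~\cite{Levi}.

\begin{lemma}\label{lem:group}
Let $E$ be a subset of a group. Assume that, for $n\in\{3,4,5\}$ and all $x_1,\dots,x_n\in E$, not necessarily distinct, the commutator $[x_1,\dots,x_n]$ is invariant under even permutations of its entries. Then $[a,b,c,d]=1$ for all $a,b,c,d\in E$.
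\end{lemma}
\begin{proof}
Let $H$ be the subgroup generated by $a,b,c,d$, with lower central series $\gamma_n(H)$. A commutator of length five in these generators has a repeated entry. An even permutation moves the two occurrences to the first two positions, so the commutator is trivial. Such commutators normally generate $\gamma_5(H)$, and so $\gamma_5(H)=1$.

We now calculate in the Lie ring $\bigoplus_n\gamma_n(H)/\gamma_{n+1}(H)$, whose component of degree four is $\gamma_4(H)$. Put $q=[a,b,c,d]$. The Jacobi identity and cyclic invariance give $3[a,b,c]=0$, and thus $3q=0$.

By invariance under a double transposition, $[a,b,d,c]=[b,a,c,d]=-q$. The Jacobi identity then gives
\begin{equation}
 \big[[a,b],[c,d]\big]=[a,b,c,d]-[a,b,d,c]=2q.
\end{equation}
In the same way, $\big[[c,d],[a,b]\big]=2[c,d,a,b]=2q$. These two brackets are negatives of each other, so $4q=0$. Together with $3q=0$, this proves $q=0$.
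\end{proof}

\begin{theorem}[Engel law for cyclic objects]\label{thm:engel}
If $A$ is cyclic, then all groups $\Gamma_{\Sigma A}(T)$ satisfy the laws \eqref{eq:laws}. If, in addition, the transposition of the factors of $\Sigma A^{\wedge2}$ is pointed homotopic to the identity, then $\nil(\Omega\Sigma A)\leq2$.
\end{theorem}
\begin{proof}
Let $\sigma$ be an even permutation of the factors of $A^{\wedge n}$. Since $\Sigma\sigma$ is homotopic to the identity, adjunction gives $s_n\circ\sigma=s_n$. Hence, for any maps $a_1,\dots,a_n:T\to A$, the commutator $[\bar a_1,\dots,\bar a_n]$ is invariant under even permutations. Lemma~\ref{lem:group}, applied to the four generic letters in $\Gamma(A^4)$, shows that $\kappa_4=1$. By Theorem~\ref{thm:criterion}, the first law of \eqref{eq:laws} holds.

In a group of class at most three, $[x,y,z]$ is central and multiplicative in each variable. The same is then true for
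\begin{equation}
 w_1(x,y,z)=[x,y,z]^3\qquad\text{and}\qquad w_2(x,y,z)=[x,y,z]\,[x,z,y].
\end{equation}
Both words vanish on generic letters. For $w_1$, this follows from the Jacobi identity and cyclic invariance. For $w_2$, it follows from $[\bar a,\bar c,\bar b]=[\bar b,\bar a,\bar c]=[\bar a,\bar b,\bar c]^{-1}$.

Let $w$ be either word. Then $w(\bar a,\bar b,\bar c\,z)=w(\bar a,\bar b,z)$, so Lemma~\ref{lem:induction} gives $w(\bar a,\bar b,z)=w(\bar a,\bar b,1)=1$. Repeating this argument in the other two variables shows that $w(x,y,z)=1$ in $\Gamma(G^3)$. For $w_1$, this is the second law. Setting $z=y$ in both words gives $[x,y,y]^3=[x,y,y]^2=1$, which implies the third law.

Under the additional hypothesis we have $[\bar a,\bar b]=[\bar b,\bar a]$, that is, $\kappa_2^2=1$. Then $\kappa_3^2=[\kappa_2^2,\bar a_3]=1$. As $\kappa_3^3=1$ too, we get $\kappa_3=1$, and Theorem~\ref{thm:criterion} applies.
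\end{proof}

\section{Motivic Spheres are Cyclic}\label{sec:motivic}

We now work in $\HH(B)$. The punctured plane $J=\Aff^2\setminus0$ is covered by $\Gm\times\Aff^1$ and $\Aff^1\times\Gm$. It is therefore the join of two copies of $\Gm$, i.e.\ the pushout of the two projections out of $\Gm\times\Gm$. We write $\ell(u)$ and $r(v)$ for the points of the two copies, and $\gamma(u,v)$ for the path from $\ell(u)$ to $r(v)$. There is a standard equivalence
\begin{equation}\label{eq:join}
 J\simeq\Sigma(\Gm\wedge\Gm),\qquad
 \ell(u)\mapsto\North,\quad r(v)\mapsto\South,\quad\gamma(u,v)\mapsto\merid(u\wedge v),
\end{equation}
see e.g.~\cite[\S2]{DH}.

The first column defines a map $\SL_2\to J$. It is a Zariski locally trivial $\Aff^1$-bundle and hence an equivalence. Thus $\Map(T,J)$ is a group-like space and $\Gamma_J(T)$ is abelian. In particular, two based loops in $\Map(T,J)$ that are freely homotopic represent the same element.

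The following relations express the graded commutativity of Milnor--Witt symbols. Over fields, they occur in~\cite[Remark 4]{Asok}. We give a proof that works over any base.

\begin{lemma}[exchanging two coordinates]\label{lem:exchange}
For every pointed motivic space $X$ and every pointed map $f:\Gm\wedge\Gm\to\Omega X$, the following holds in $\Gamma_X(\Gm\times\Gm)$:
\begin{equation}\label{eq:exchange}
 f(v,u)=f(u,-1)\,f(u,-v)^{-1}=f(-1,v)\,f(-u,v)^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
By adjunction, it suffices to treat $X=\Sigma(\Gm\wedge\Gm)$ and $f=\e$. Consider the loop
\begin{equation}
 R=\gamma(u,v)\cdot\gamma(1,v)^{-1}\cdot\gamma(1,1)\cdot\gamma(u,1)^{-1}
\end{equation}
in $\Map(\Gm\times\Gm,J)$. We apply three linear automorphisms of $J$ to it. Each preserves the open cover, so we can read off its effect on the join.

The exchange of the two coordinates sends $\gamma(u,v)$ to $\gamma(v,u)^{-1}$. After a cyclic rotation, the image of $R$ is
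\[
 \gamma(v,1)\cdot\gamma(1,1)^{-1}\cdot\gamma(1,u)\cdot\gamma(v,u)^{-1},
\]
which \eqref{eq:join} takes to $\e(v,u)^{-1}$.

The matrix $\mathrm{diag}(1,-1)$ sends $\gamma(u,v)$ to $\gamma(u,-v)$, and the image of $R$ corresponds to $\e(u,-v)\,\e(u,-1)^{-1}$. Likewise, $\mathrm{diag}(-1,1)$ yields $\e(-u,v)\,\e(-1,v)^{-1}$.

All three matrices have determinant $-1$. They therefore differ by products of elementary matrices over $\Z$, and they induce $\Aff^1$-homotopic self-maps of $J$. So the three loops are freely homotopic, and hence equal in $\Gamma_J(\Gm\times\Gm)$. Taking inverses gives \eqref{eq:exchange}.
\end{proof}

\begin{lemma}\label{lem:Gm}
The pointed motivic space $\Gm$ is cyclic.
\end{lemma}
\begin{proof}
Let $Y=\Sigma\Gm^{\wedge3}$, with unit $\e(u,v,w)$. Fixing one coordinate as a parameter, we may view $\e$ as a pointed map $\Gm\wedge\Gm\to\Omega(Y^{\Gm})$. Apply the first formula of \eqref{eq:exchange} to the first two coordinates, and the second formula to the last two. We obtain
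\begin{equation}
 \e(v,u,w)=\e(u,-1,w)\,\e(u,-v,w)^{-1}=\e(u,w,v).
\end{equation}
By the injectivity in Lemma~\ref{lem:samelson}, the transpositions $(1\,2)$ and $(2\,3)$ induce pointed homotopic self-maps of $Y$. Both are involutions, so their composite is homotopic to the identity. This composite is a $3$-cycle, and the other $3$-cycle is its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $X=\Sigma A$ with $A=S^{i-1}\wedge\Gm^{\wedge j}$. The objects $S^0$ and $S^1$ are cyclic, since the cyclic permutation of $(S^1)^{\wedge3}$ has degree one. By Lemma~\ref{lem:Gm}, the smash product $A$ is cyclic as well. Now apply Theorem~\ref{thm:engel}.
\end{proof}

For some spheres, the bound can be improved over every base.

\begin{proposition}\label{prop:two}
Let $X=S^i\wedge\Gm^{\wedge j}$ with $i\geq1$. If $i$ is odd and $j$ is even, or if $i=j=1$, then $\nil(\Omega X)\leq2$.
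\end{proposition}
\begin{proof}
In the first case, the transposition of $S^{i-1}\wedge S^{i-1}$ has degree one. The transposition of $\Gm^{\wedge j}\wedge\Gm^{\wedge j}$ is an even permutation of $2j$ factors, so it is trivial after one suspension. The second part of Theorem~\ref{thm:engel} applies.

In the second case, $X=\PP^1$, and we use the Hopf map $p:J\to\PP^1$. Under $\SL_2\simeq J$, it is the orbit map of the base point $[1:0]$. The action of $\SL_2$ on $\PP^1$ induces a homomorphism $\Gamma_{\SL_2}(T)\times\Gamma_{\PP^1}(T)\to\Gamma_{\PP^1}(T)$ that restricts to $p_*$ and to the identity on the two factors. Hence the image of $p_*$ is central.

The map $p$ respects the standard open covers and sends $\gamma(u,v)$ to $\merid(v/u)$. It therefore sends the based loop
\[
 \gamma(1,1)\cdot\gamma(u^{-1},1)^{-1}\cdot\gamma(u^{-1},v)\cdot\gamma(1,v)^{-1}
\]
to $\e(u)^{-1}\,\e(uv)\,\e(v)^{-1}$. Modulo the centre, we thus have $\e(u)\e(v)\equiv\e(uv)\equiv\e(v)\e(u)$. It follows that $\kappa_3=1$, and Theorem~\ref{thm:criterion} applies.
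\end{proof}

\section{First Applications}\label{sec:applications}

\subsection{Motivic Spheres are Nilpotent}

As Asok points out~\cite{Asok}, homotopy nilpotence bounds the action of the fundamental sheaf in all degrees at once. The laws \eqref{eq:laws} give a more precise statement.

\begin{theorem}[nilpotence of motivic spheres]\label{thm:nilpotent}
Let $X$ be as in Theorem~\ref{thm:main}, and let $r\geq2$. All local sections $f,g,h$ of $\pi_1(X)$ satisfy
\begin{equation}\label{eq:action}
 (f-1)(g-1)(h-1)=0,\qquad 3(f-1)(g-1)=0,\qquad(f-1)^2=0
\end{equation}
as operators on $\pi_r(X)$. If $\nil(\Omega X)\leq2$, then $(f-1)(g-1)=0$. Over a perfect field, $X$ is a nilpotent motivic space.
\end{theorem}
\begin{proof}
For a smooth $B$-scheme $U$, the space $K=\Map(U,\Omega X)$ is group-like. Hence
\begin{equation}
 \Gamma_X(S^{r-1}\times U)=\pi_0\Map(S^{r-1},K)\cong\pi_{r-1}(K)\rtimes\pi_0(K),
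\end{equation}
where the action is the usual action of $\pi_1(X(U))$ on $\pi_r(X(U))$. Group laws are preserved by sheafification, so $\pi_r(X)\rtimes\pi_1(X)$ satisfies \eqref{eq:laws}. It has class at most two if $\nil(\Omega X)\leq 2$. For a section $m$ of $\pi_r(X)$, the commutator $[m,f^{-1}]$ is $(f-1)m$. This gives the claims about operators.

In particular, $\pi_1(X)$ is a nilpotent sheaf of groups, and it acts nilpotently on each $\pi_r(X)$. Over a perfect field, $X$ is connected~\cite[\S2, Corollary 3.22]{MV}, so it is nilpotent as a Nisnevich sheaf of spaces. This is equivalent to being nilpotent as a motivic space~\cite[Lemma 5.19]{Mattis}.
\end{proof}

For the spheres in Asok's questions, we obtain the exact class in every characteristic.

\begin{corollary}\label{cor:dimone}
Over any field,
\begin{equation}
 \nil(\Omega\Sigma\Gm^{\wedge n})=
 \begin{cases}
  1&\text{if }n=2,\\
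  2&\text{if $n=1$, or $n\geq4$ is even},\\
  3&\text{if $n\geq3$ is odd}.
 \end{cases}
\end{equation}
\end{corollary}
\begin{proof}
The upper bounds are Theorem~\ref{thm:main}, Proposition~\ref{prop:two}, and the fact that $\Gamma_J(T)$ is abelian. The fundamental sheaf of $X$ is the sheafification of $U\mapsto\Gamma_X(U)$, so its nilpotency class is a lower bound. By~\cite{Morel} for $n\leq2$ and~\cite{Asok} for $n\geq3$, that class has the listed values.
\end{proof}

\subsection{Representation Spheres}

Let $H$ be a compact Lie group, and let $\CC$ be the $\infty$-category of genuine $H$-spaces, i.e.\ of presheaves on the orbit category.

\begin{corollary}
For every finite-dimensional real representation $V$ of $H$ and every $H$-space $T$, the group of equivariant homotopy classes of maps $T\to\Omega S^{1+V}$ satisfies the laws \eqref{eq:laws}.
\end{corollary}
\begin{proof}
The connected group $\mathrm{SO}(3)$ acts on $(S^V)^{\wedge3}=S^{V\otimes\R^3}$ by pointed equivariant maps, and it contains the cyclic permutation. Thus $S^V$ is cyclic, and Theorem~\ref{thm:engel} applies.
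\end{proof}

\section{The Triple Whitehead Product}\label{sec:exact}

It remains to prove Theorem~\ref{thm:exact}. Let $A=S^{i-1}\wedge\Gm^{\wedge j}$ and $X=\Sigma A$. By Theorems~\ref{thm:main} and~\ref{thm:criterion}, the class of $\Omega X$ is three if and only if $\kappa_3\neq1$. Equivalently, the adjoint
\begin{equation}
 t:\Sigma A^{\wedge3}\to X
\end{equation}
of $s_3$ is not null-homotopic.

We will use the classical answer. The Whitehead product $[[\iota_m,\iota_m],\iota_m]\in\pi_{3m-2}(S^m)$ is zero for $m=2$ and has order three for even $m\geq4$. The second statement is a consequence of the odd-primary Hopf invariant one theorem~\cite{Liulevicius}; see~\cite{GM}.

The generic commutator is functorial in the following sense. Let $F$ be a functor that preserves the terminal object and pushouts, and assume that $F(A^3)\to F(A)^3$ is an equivalence. Then $F$ induces a homomorphism
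\begin{equation}\label{eq:transport}
 \Gamma_{\Sigma A}(A^3)\to\Gamma_{\Sigma F(A)}\big(F(A)^3\big)
\end{equation}
that preserves generic letters and hence $\kappa_3$. This applies to base change and to the constant functor from spaces to motivic spaces. In particular, $t=0$ for $X=S^2$ over every base.

\subsection{Vanishing}

We recall some results of Morel~\cite[Chapters 3 and 6]{Morel}, valid over a perfect field $k$. For $r\geq2$ and $n\geq1$, the sheaf $\pi_r(S^r\wedge\Gm^{\wedge n})$ is the Milnor--Witt sheaf $\KMW_n$. For a pointed connected motivic space $Y$, applying $\pi_r$ gives an isomorphism
\begin{equation}\label{eq:morel}
 [S^r\wedge\Gm^{\wedge n},Y]_*\cong\mathrm{Hom}\big(\KMW_n,\pi_r(Y)\big).
\end{equation}
Such a homomorphism is zero if it vanishes on all finitely generated fields $L/k$.

The group $\KMW_n(L)$ is generated by the symbols $[u_1]\cdots[u_n]$. Smash products of maps correspond, up to sign, to products of symbols. The elements $\langle u\rangle=1+\eta[u]$ are central, and they satisfy $\langle u\rangle\langle v\rangle=\langle uv\rangle$ and $\langle u\rangle^2=1$. The transposition of two factors $\Gm$ acts by $-\langle-1\rangle$. We write $\rho=[-1]$ and $\mathfrak h=1+\langle-1\rangle$.

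\begin{proposition}\label{prop:vanishing}
Let $k$ be a field, let $i\geq2$ be even, and let $j$ be odd. If $k$ is not formally real, or if $i=2$, then $t=0$.
\end{proposition}
\begin{proof}
In positive characteristic, it suffices by \eqref{eq:transport} to treat the prime field. We may thus assume that $k$ is perfect. Put $r=3i-2$ and $n=3j$, so that $\Sigma A^{\wedge3}\simeq S^r\wedge\Gm^{\wedge n}$. By \eqref{eq:morel}, we can regard $t$ as a homomorphism $\KMW_n\to\pi_r(X)$. Theorem~\ref{thm:main} gives $3t=0$, so it is enough to show that $t$ is also killed by a power of two.

Let $\tau$ be the transposition of the first two factors of $\Sigma A^{\wedge3}$. From $[\bar b,\bar a,\bar c]=[\bar a,\bar b,\bar c]^{-1}$ and Lemma~\ref{lem:samelson}, we get $t\circ\tau=-t$. On the other hand, $\tau$ acts on $\KMW_n$ by
\[
 (-1)^{(i-1)^2}\,(-\langle-1\rangle)^{j^2}=\langle-1\rangle .
\]
Hence
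\begin{equation}\label{eq:killh}
 t(\mathfrak h\,x)=0\qquad\text{for all sections $x$ of }\KMW_n.
\end{equation}

Assume first that $k$ is not formally real. Then $2^N=0$ in the Witt ring of $k$ for some $N\geq1$. Comparing ranks gives $2^N=2^{N-1}\mathfrak h$ in the Grothendieck--Witt ring. By \eqref{eq:killh}, we have $2^Nt=0$.

Assume now that $i=2$, so that $A=\Sigma\Gm^{\wedge j}$. Let $L/k$ be finitely generated and let $x\in\KMW_j(L)$. Each symbol of length $j$ is represented by a loop in $A$ over $L$. Composing such loops and their inverses, we find a pointed map $\varphi:S^1\to A$ over $L$ whose suspension has class $x$. The Whitehead product is natural, so
\begin{equation}
 t\circ\Sigma(\varphi^{\wedge3})=\pm\,\Sigma\varphi\circ[[\iota_2,\iota_2],\iota_2]=0.
\end{equation}
The class of $\Sigma(\varphi^{\wedge3})$ is $\pm x^3$, and thus $t(x^3)=0$. Taking $x=\langle v\rangle\rho^j$, we obtain
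\begin{equation}\label{eq:killrho}
 t\big(\langle v\rangle\rho^n\big)=0\qquad\text{for all }v\in L^\times.
\end{equation}

The relation $[uv]=[u]+[v]+\eta[u][v]$ implies $\eta[-1][u]=\eta[u][-1]$. This can be rewritten as
\begin{equation}
 2[u]=\mathfrak h\,[u]+(1-\langle u\rangle)\rho.
\end{equation}
Modulo $\mathfrak h$, the element $2^n[u_1]\cdots[u_n]$ is therefore equal to $\prod_s(1-\langle u_s\rangle)\,\rho^n$. This is an integer combination of elements $\langle v\rangle\rho^n$. By \eqref{eq:killh} and \eqref{eq:killrho}, we have $2^nt=0$.
\end{proof}

\subsection{Non-Vanishing}

\begin{proposition}\label{prop:nonvanishing}
If \textup{(a)} or \textup{(b)} of Theorem~\ref{thm:exact} holds, then $t\neq0$.
\end{proposition}
\begin{proof}
In case (a), put $m=i+j$. By \eqref{eq:transport}, we may assume that $k$ is separably closed. Since $3$ is invertible in $k$, we can use the $3$-profinite \'etale homotopy type. It is a colimit-preserving functor on $\HH(k)$ that preserves finite products of compact objects. After a choice of roots of unity, it sends $A$ to the $3$-profinite completion of $S^{m-1}$; see~\cite[\S6]{HoyoisEt}.

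If $\kappa_3=1$ for $A$, then \eqref{eq:transport} shows the same for this completed sphere. In other words, the topological generic commutator becomes trivial in
\[
 \pi_1\Map\big((S^{m-1})^3,(S^m)^{\wedge}_3\big).
\]
By Lemma~\ref{lem:samelson} in spaces, $[[\iota_m,\iota_m],\iota_m]$ then vanishes in $\pi_{3m-2}(S^m)\otimes\Z_3$. This is impossible, since that element has order three.

In case (b), assume that $\kappa_3=1$ over $k$. The object $A^3$ is compact. By continuity of $\HH(-)$~\cite[Appendix C]{HoyoisTr}, the equation already holds over a finitely generated subfield of $k$. This subfield is formally real, so it embeds in $\R$ by the Artin--Lang theorem. Thus $\kappa_3=1$ over $\R$.

Real realization $\HH(\R)\to\mathrm{Spaces}$ preserves colimits and finite products. It sends $\Gm$ to $S^0$, and hence $A$ to $S^{i-1}$. By \eqref{eq:transport} and Lemma~\ref{lem:samelson}, we get $[[\iota_i,\iota_i],\iota_i]=0$, which is again impossible.
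\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
One direction is Proposition~\ref{prop:nonvanishing}. For the other, assume that neither (a) nor (b) holds.

If $i+j$ is even, then $X$ is $S^2$ or $\PP^1$. The first was treated after \eqref{eq:transport}, and the second in Proposition~\ref{prop:two}. If $i$ is odd and $j$ is even, Proposition~\ref{prop:two} applies again. If $i$ is even and $j$ is odd, then $i=2$ or $k$ is not formally real, and Proposition~\ref{prop:vanishing} applies. In each case, $\nil(\Omega X)\leq2$.
\end{proof}

\section{Final Remarks}

The homotopy nilpotence of motivic spheres has two sources. Universality of colimits reduces the problem to one generic commutator. Elementary matrices in $\SL_2(\Z)$ supply the symmetry that makes this commutator vanish. Neither step uses the structure theory of homotopy sheaves, which is why Theorem~\ref{thm:main} holds over an arbitrary quasi-compact quasi-separated base.

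Two questions about the exact class are not settled here. First, in characteristic three, our vanishing results remain valid and Corollary~\ref{cor:dimone} covers the case $i=1$. We have not decided whether the class is three when $i\geq2$ and $i+j$ is even and at least $4$, because the \'etale argument is not available there.

Second, we have not separated class one from class two in general. By Theorem~\ref{thm:criterion}, the class is at most one exactly when the Whitehead square vanishes. Deciding when this happens is a motivic form of the Hopf invariant one problem.

\end{document}
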